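\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{remark*}{Remark}

\newcommand{\cb}{{\mathcal B}}
\newcommand{\ce}{{\mathcal E}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\cg}{{\mathcal G}}
\newcommand{\cs}{{\mathcal S}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\al}{{\alpha}}
\newcommand{\ph}{{\varphi}}

\numberwithin{equation}{section}

\begin{document}

\noindent
{\Large\bf A direct construction of quasi-regular topologies\\[2mm]
and of right processes for $L^p$-resolvents}

\vspace{7mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small {\bf Abstract.} Beznea, Boboc and R\"ockner showed that,
once a null set is added to a Lusin measurable space, a given
semi-Dirichlet form is quasi-regular for some Lusin topology, and a given
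sub-Markovian $L^p$-resolvent belongs to a right process. We give short
proofs of both facts by mapping the space into a compact cube. For forms
the argument uses neither processes nor potential theory. For resolvents
it uses Ray's classical theorem, but no excessive measures, saturation or
Ray cones.}

\section*{Introduction}

Let $(E,\cb)$ be a Lusin measurable space carrying a $\sigma$-finite
measure $\mu$. A semi-Dirichlet form on $L^2(E,\mu)$, or a sub-Markovian
resolvent on $L^p(E,\mu)$, is defined without reference to a topology.
A topology is needed, on the other hand, to speak of a right process, or of
quasi-regularity in the sense of \cite{MaRo92}, \cite{MaOvRo95}.
Can a suitable one always be found?

Beznea, Boboc and R\"ockner \cite{BeBoRo06} proved that it can, if a null
set may be added to $E$ (their Theorem 2.2 for resolvents and Corollary 3.4
for forms). They regularize the operators to a resolvent of kernels on $E$,
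remove its branch points, and pass to the saturation of $E$, a space of
extreme excessive measures. A Ray cone and Ray's theorem then give a process
on the saturation. For forms they further use the regularity of potentials
and the tightness and standardness theorems of \cite{BeBo04}, and finally
the characterization of quasi-regularity from \cite{MaOvRo95}. The result is
taken up again in \cite{BeBoRo08}, and saturation is also the tool in
\cite{BeCiRo20}. We know of no other proof in this generality.

The purpose of this note is to show that one can instead use a sequence of
bounded functions as coordinates on $E$. For a form, any such sequence which
is dense in the domain will do, and quasi-regularity is read off from the
definition. For a resolvent $(V_\al)_{\al>0}$ we arrange that
{\it $V_1$ sends every monomial in the coordinates to a coordinate}. Then
$V_1$ preserves continuous functions, the Riesz theorem supplies kernels
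with no exceptional set, and Ray's theorem applies to them at once.

The idea of a compact model is old. It goes back to Ray \cite{Ra59} and
Knight \cite{Kn65}. The work closest to ours is that of Fukushima
\cite{Fu71}, who represented symmetric Dirichlet spaces on the spectrum of a
subalgebra of $L^\infty$ and obtained Ray resolvents from invariant
subalgebras. Related compactifications appear in \cite{AlRo89},
\cite{ChMaRo94} and, for symmetric forms on measurable spaces, in
\cite{HiKeTe12}. From \cite{BeBoRo06} we keep two devices: points are
separated by means of strong continuity, and a bad null set is given trivial
dynamics. Our contribution is the observation that an elementary version of
Fukushima's method needs no symmetry and, together with the Lusin--Souslin
theorem, gives the full result. No statement of \cite{BeBoRo06} or
\cite{BeBo04} is used.

Section 1 contains an embedding lemma and the statement of Ray's theorem.
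The theorem on resolvents is proved in Section 2 (Theorem 2.1). The theorem
on forms opens Section 3 (Theorem 3.1) and depends on Lemma 1.1 alone. The
rest of the note is needed for neither. There we recover for our space the
tightness and standardness assertions of \cite[Theorem 3.3]{BeBoRo06}
(Theorem 3.2), and in the Appendix we discuss when the enlargement of $E$
can be avoided.

\section{Preliminaries on Lusin spaces and resolvents}

Throughout, $(E,\cb)$ is measurably isomorphic to a Borel subset of a
compact metric space and $\mu$ is a $\sigma$-finite measure on it. We leave
aside the trivial case $\mu=0$. We fix a sequence $(f_k)_k$ of indicator
functions of sets of finite measure which separates the points of $E$.

A {\it null extension} of $E$ is a Lusin topological space $E_1\supset E$
whose Borel $\sigma$-algebra $\cb_1$ satisfies $E\in\cb_1$ and
$\cb_1|_E=\cb$. It carries the measure $\overline\mu(B)=\mu(B\cap E)$, and
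we identify $L^p(E_1,\overline\mu)$ with $L^p=L^p(E,\mu)$. Our extensions
will be homeomorphic to Borel subsets of compact metric spaces.

\begin{lem}
Let $K$ be a compact metrizable space, $D\subset K$ a Borel set and
$j:E\to K$ a measurable map with $j(x)\in D$ for a.e.\ $x$. Suppose that each
$f_k$ is the a.e.\ limit of a sequence of functions of the form $\ph\circ j$,
$\ph\in C(K)$. Then there is a null set $N\in\cb$, with a Lusin topology,
such that the topological sum
$$E_1=D\sqcup N$$
is a null extension of $E$ when each $x\in E\setminus N$ is identified with
$j(x)\in D$.
\end{lem}

\begin{proof}
Taking upper limits we find Borel functions $\ph_k$ on $K$ with
$f_k=\ph_k\circ j$ a.e. Put
$N=[j\notin D]\cup\bigcup_k[f_k\neq\ph_k\circ j]$. Since the $f_k$ separate
points, $j$ is injective on $E\setminus N$. By the Lusin--Souslin theorem
\cite[(15.2)]{Ke95}, an injective measurable map between Lusin measurable
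spaces has a measurable image and is an isomorphism onto it. So $j$
identifies $E\setminus N$ with a Borel subset of $D$. Give $N$ the topology
of a Borel subset of a compact metric space to which it is measurably
isomorphic.
\end{proof}

\noindent{\bf Resolvents on $L^p$}

\smallskip
Let $p\in[1,\infty]$ and let $(V_\al)_{\al>0}$ be a strongly continuous
sub-Markovian resolvent of contractions on $L^p$. Thus
$V_\al-V_\gamma=(\gamma-\al)V_\al V_\gamma$, $\|\al V_\al\|\le1$,
$\al V_\al f\to f$ in $L^p$ as $\al\to\infty$, and $0\le\al V_\al f\le1$
whenever $0\le f\le1$.

If $p<\infty$ we extend $V_\al$ to $L^\infty$ in the usual way:
$V_\al h=\sup_nV_\al(h1_{B_n})$ for $h\ge0$, where $B_n\nearrow E$ and
$\mu(B_n)<\infty$. By monotone convergence this is a sub-Markovian resolvent
on $L^\infty$, it agrees with the given one on $L^p\cap L^\infty$, and
\begin{equation}\label{mon}
0\le h_n\nearrow h\in L^\infty\quad\Longrightarrow\quad
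V_\al h_n\nearrow V_\al h\quad\mbox{a.e.}
\end{equation}
If $p=\infty$, we regard \eqref{mon} as part of the meaning of
``sub-Markovian''. It is implicit in \cite{BeBoRo06}, where $V_\al$ is
represented by a kernel from the start, and it is necessary; see the remark
after Theorem 2.1.

For every $h\in L^\infty$ we have
\begin{equation}\label{conv}
\al V_\al h\to h\quad\mbox{a.e.\ along some sequence }\al\to\infty .
\end{equation}
Indeed, if $0\le h\le1$ and $\mu(B)<\infty$, then
$$\al V_\al(h1_B)\le\al V_\al h\le1-\al V_\al((1-h)1_B),$$
and both bounds tend to $h$ in $L^p(B,\mu)$. A diagonal choice gives
\eqref{conv}.

\medskip
\noindent{\bf Ray's theorem}

\smallskip
Given a sub-Markovian resolvent of kernels $(U_\al)_{\al>0}$, a Borel function
$s\ge0$ is {\it $\beta$-supermedian} if $\al U_{\beta+\al}s\le s$ for all
$\al>0$. Then $\al U_{\beta+\al}s$ increases with $\al$ to a function
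$\widehat s\le s$, and $s$ is {\it $\beta$-excessive} if $\widehat s=s$.
Processes have an isolated cemetery $\Delta$, at which functions vanish, and
lifetime $\zeta$.

We quote the following textbook theorem \cite{Ra59}; see
\cite[\S\S3, 5]{Ge75} or \cite[\S9]{Sh88}. (The sub-Markovian case is the
Markovian one on $K\cup\{\Delta\}$.) Part $c)$ is used only for Theorem 3.2.

\begin{thm}
Let $(U_\al)_{\al>0}$ be a sub-Markovian resolvent of kernels on a compact
metrizable space $K$. Suppose that $U_\al C(K)\subset C(K)$ for all $\al$ and
that the continuous $1$-supermedian functions separate the points of $K$.

$a)$ For $\ph\in C(K)$ the limit $P_0\ph=\lim_{\al\to\infty}\al U_\al\ph$
exists pointwise, and the set
$D=\{x\in K\,|\ P_0\ph(x)=\ph(x)\mbox{ for all }\ph\in C(K)\}$ is Borel.

$b)$ There is a Borel right process $X$ with state space $D$ such that
$U_\al\ph(x)=\EE^x\int_0^\infty e^{-\al t}\ph(X_t)\,dt$ for all $x\in D$ and
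all bounded Borel $\ph$ on $K$.

$c)$ Under any initial law, $X$ has a.s.\ left limits in $K\cup\{\Delta\}$.
If stopping times $T_n$ increase to $T$, then $X_T=\lim_nX_{T_n}$ a.s.\ on
$[T<\infty,\ \lim_nX_{T_n}\in D]$.
\end{thm}

\section{The right process of an $L^p$-resolvent}

\begin{thm}
Let $p\in[1,\infty]$ and let $(V_\al)_{\al>0}$ be a strongly continuous
sub-Markovian resolvent of contractions on $L^p(E,\mu)$. Then some null
extension $E_1$ of $E$ is the state space of a right process whose resolvent
$(U^1_\al)_{\al>0}$ acts on $L^p(E_1,\overline\mu)$ as $(V_\al)_{\al>0}$.
\end{thm}

\begin{proof}
{\it The coordinates.} Let $\cg$ be the smallest subset of $L^\infty$ which
contains $1$ and all $f_k$ and satisfies
$$g_1,\dots,g_r\in\cg\quad\Longrightarrow\quad(V_1g_1)\cdots(V_1g_r)\in\cg .$$
It is countable and its elements lie between $0$ and $1$. Choose versions
$u_g:E\to[0,1]$ of $V_1g$ and put
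$$j=(u_g)_{g\in\cg}:E\longrightarrow[0,1]^{\cg}.$$
Let $K$ be the support of $\mu\circ j^{-1}$. It is compact and metrizable,
and after changing $j$ on a null set we have $j(E)\subset K$. By the
definition of the support, a function $\ph\in C(K)$ is nonnegative if and only
if $\ph\circ j\ge0$ a.e. Hence $\ph\mapsto\ph\circ j$ is an isometric order
isomorphism of $C(K)$ onto a closed subspace $A$ of $L^\infty$.

{\it The kernels.} The monomials in the $u_g$ span a dense subspace of $A$,
by the Stone--Weierstrass theorem. Each monomial belongs to $\cg$, so $V_1$
maps it to one of the $u_g$. Therefore $V_1A\subset A$. If
$V_\gamma A\subset A$, then the expansion
$V_\al=\sum_{n\ge0}(\gamma-\al)^nV_\gamma^{n+1}$ on $L^\infty$ gives
$V_\al A\subset A$ for $0<\al<2\gamma$. So $A$ is invariant under every
$V_\al$, and
\begin{equation}\label{int}
(U_\al\ph)\circ j=V_\al(\ph\circ j)\quad\mbox{a.e.}
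\end{equation}
defines a sub-Markovian resolvent $(U_\al)_{\al>0}$ on $C(K)$. By the Riesz
theorem it consists of kernels. By \eqref{mon} and the monotone class
theorem, \eqref{int} holds for all bounded Borel $\ph$. The coordinate
functions separate the points of $K$, and they are $1$-supermedian because
$\al V_{1+\al}u_g=u_g-V_{1+\al}g\le u_g$. Theorem 1.2 now provides the set
$D\subset K$ and a right process on it.

{\it The embedding.} For $\ph\in C(K)$, \eqref{conv} and \eqref{int} give
$(P_0\ph)\circ j=\ph\circ j$ a.e. Letting $\ph$ run through a countable dense
set, we get $j\in D$ a.e. Next,
\begin{equation}\label{inA}
V_\al g=u_g+(1-\al)V_\al u_g\in A\qquad(g\in\cg,\ \al>0),
\end{equation}
so by \eqref{conv} each $f_k$ is an a.e.\ limit of elements of $A$. Lemma 1.1
yields a null extension $E_1=D\sqcup N$. We extend the process to a right
process on $E_1$ by letting it stay for ever at its starting point if that
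point lies in $N$.

Let $f$ be a bounded Borel function on $E_1$, and let $\ph$ equal $f$ on $D$
and $0$ on $K\setminus D$. On $E\setminus N$ we have $f=\ph\circ j$ and
$U^1_\al f=(U_\al\ph)\circ j$. Thus $U^1_\al f=V_\al f$ a.e., by \eqref{int}.
Truncation of $f^+$ and $f^-$ extends this to all $f\in L^p$.
\end{proof}

\begin{remark*}{\rm
Kernels respect increasing limits, so the conclusion implies \eqref{mon}.
For $p=\infty$ this property does not follow from the other hypotheses. If
$\Lambda$ is a Banach limit, then
$V_\al f=(f+\al^{-1}\Lambda(f))/(1+\al)$ satisfies all of them on
$\ell^\infty$, but violates \eqref{mon} for $h_n=1_{\{1,\dots,n\}}$.
}
\end{remark*}

\section{Quasi-regularity and compact nests}

\noindent{\bf The case of semi-Dirichlet forms}

\smallskip
A {\it semi-Dirichlet form} is a coercive closed form $(\ce,D(\ce))$ on $L^2$
whose resolvent $(V_\al)_{\al>0}$ is sub-Markovian. We equip $D(\ce)$ with the
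norm $(\ce(u,u)+\|u\|_2^2)^{1/2}$. As for any coercive closed form, $D(\ce)$
is dense in $L^2$ and $V_1:L^2\to D(\ce)$ is continuous with dense range
\cite[Section I.2]{MaRo92}.

Suppose that the state space has a topology. An increasing sequence $(F_n)_n$
of closed sets is an {\it $\ce$-nest} if the elements of $D(\ce)$ which vanish
a.e.\ outside some $F_n$ are dense in $D(\ce)$. A set is
{\it $\ce$-exceptional} if it is disjoint from all members of some $\ce$-nest.
A function is {\it $\ce$-quasi continuous} if its restrictions to the members
of some $\ce$-nest are continuous. The form is {\it quasi-regular}
\cite{MaRo92}, \cite{MaOvRo95} if:

$i)$ some $\ce$-nest consists of compact sets;

$ii)$ the elements of a dense subset of $D(\ce)$ have $\ce$-quasi continuous
versions;

$iii)$ countably many elements of $D(\ce)$ have $\ce$-quasi continuous
versions which separate the points outside an $\ce$-exceptional set.

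\begin{thm}
For every semi-Dirichlet form on $L^2(E,\mu)$ there is a null extension $E_1$
of $E$ such that the form is quasi-regular on $L^2(E_1,\overline\mu)$.
\end{thm}

\begin{proof}
Take a sequence $(g_n)_n$ of bounded functions which is dense in the separable
space $L^2$, and choose versions $u_n$ of $V_1g_n$ with
$|u_n|\le a_n=\|g_n\|_\infty$. The sequence $(u_n)_n$ is dense in $D(\ce)$,
hence in $L^2$, so each $f_k$ is an a.e.\ limit of functions $u_n$. Apply
Lemma 1.1 to
$$j=(u_n)_n:E\longrightarrow K=D=\prod_n[-a_n,a_n].$$
We get a null extension $E_1=K\sqcup N$. Since $\overline\mu(N)=0$, the
constant sequence $F_n=K$ is an $\ce$-nest. This proves $i)$ and shows that
$N$ is $\ce$-exceptional. The $n$-th coordinate function of $K$, extended by
$0$ on $N$, is a continuous version of $u_n$. These functions are dense in
$D(\ce)$ and separate the points of $K$, which proves $ii)$ and $iii)$.
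\end{proof}

\noindent{\bf The case of $L^p$-resolvents}

\smallskip
In \cite{BeBoRo06} the way to Theorem 3.1 leads through a tightness theorem for
resolvents. We have not needed it, but it is of independent interest, and we
now prove it for the space $E_1=D\sqcup N$ and the process $X$ of Section 2.

Fix $\beta>0$ and a strictly positive $f_o\in L^p$. A {\it $\beta$-potential}
is an element $u\in L^p_+$ with $\al V_{\beta+\al}u\le u$ for all $\al>0$.
It is {\it regular} if $R_\beta(u-u_n)\searrow0$ whenever $\beta$-potentials
$u_n$ increase to $u$; here $R_\beta f$ is the least $\beta$-potential above
$f$. The hypothesis of \cite{BeBoRo06} is:
\begin{center}
$(*)$\hspace{5mm}{\it all $\beta$-potentials $u\le V_\beta f_o$ are regular.}
\end{center}
Extend $f_o$ to a nonnegative Borel function on $E_1$ and put
$p_o=U^1_\beta f_o$. Let $R^M_\beta p_o$ be the infimum of the
$\beta$-excessive functions which dominate $p_o$ on $M$. A {\it compact nest}
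is an increasing sequence of compact sets $K_n\subset E_1$ with
$\inf_nR_\beta^{E_1\setminus K_n}p_o=0$ $\overline\mu$-a.e. (The measure
$m+\lambda_o$ used in \cite{BeBoRo06} is equivalent to $\overline\mu$.)

Let $\lambda$ be a probability equivalent to $\overline\mu$. Following
\cite[Section IV.1]{MaRo92}, $X$ is {\it $\overline\mu$-special standard} if
the following holds under $\PP^\lambda$, with the completed filtration
$(\cf_t)$. The paths have left limits in $E_1$ on $(0,\zeta)$; and if stopping
times $T_n$ increase to $T$, then $X_{T_n}\to X_T$ a.s.\ on $[T<\zeta]$ and
$X_T$ is $\bigvee_n\cf_{T_n}$-measurable.

\begin{thm}
Suppose that $(*)$ holds.

$a)$ There is a compact nest.

$b)$ Each $\beta$-excessive function $h:E_1\to[0,\infty]$ has continuous
restrictions to the members of some compact nest. Each element of
$V_\al(L^p)$ has a real valued version with this property.

$c)$ The process $X$ is $\overline\mu$-special standard.
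\end{thm}

We work on the compact space $K$, on which $\lambda$ is a measure carried by
$D$. For a bounded Borel function $v$ on $K$ and for $M\subset K$ put
$$
v^*=\mathop{\rm ess\,sup}_{t>0}e^{-\beta t}|v(X_t)|,\qquad
\|v\|=\EE^\lambda v^*,\qquad
c(M)=\inf_{G\supset M,\ G\ {\rm open}}\|1_G\| .
$$
If $G$ is open, with hitting time $\sigma_G$, then
$1_G^*=e^{-\beta\sigma_G}$ by right continuity. Clearly $\|\cdot\|$ is a
monotone seminorm and $c$ is countably subadditive. We call $v$
{\it $c$-continuous} if $v|_{K\setminus G}$ is continuous for open sets $G$
with $c(G)$ arbitrarily small. The next lemma is proved in the Appendix.

\begin{lem}
Let $v$ be a bounded Borel function on $K$.

$a)$ If $v$ is $c$-continuous and $v=0$ a.e., then $c([v\ne0])=0$.

$b)$ The function $U_\beta v$ is $c$-continuous.

$c)$ If $v$ is $\beta$-supermedian and its class is a regular
$\beta$-potential, then $\widehat v$ is $c$-continuous and $\widehat v=v$ a.e.
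\end{lem}

\begin{proof}[Proof of Theorem 3.2]
The continuous $\beta$-supermedian functions on $K$ form a min-stable convex
cone containing $1$. It separates points, since by \eqref{inA} each coordinate
$u_g$ is a linear combination of its members $V_\beta g$ and $V_\beta u_g$. By
the Stone--Weierstrass theorem it has a countable subset $\cs$ with dense span
in $C(K)$.

Let $h$ be $\beta$-excessive on $E_1$. We write $h$ also for the
$\beta$-supermedian function on $K$ which equals $h$ on $D$ and $\infty$
elsewhere. Let $q=U_\beta\ph_o$, where $\ph_o:K\to(0,1]$ is a version of
$f_o\wedge1$. Then $q$ is $c$-continuous, $q>0$ on $D$, and $q\le V_\beta f_o$
a.e. For $s\in\cs\cup\{h\}$ and $k\ge1$ put $s_k=s\wedge kq$. By $(*)$ and
homogeneity its class is regular, so $\widehat{s_k}$ is $c$-continuous. If
$s\in\cs$, then $s_k$ is $c$-continuous as well, and Lemma 3.3 gives
$c([s_k\neq\widehat{s_k}])=0$.

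We can therefore choose decreasing open sets $G_n$ with $c(G_n)\to0$ such that,
on $K\setminus G_n$, the function $q$ and all $\widehat{h_k}$ are continuous
and $s_k=\widehat{s_k}$ for all $s\in\cs$ and all $k$. The sets
$$K_n=[q\ge1/n]\setminus G_n$$
are compact and increasing. They lie in $D$. Indeed, for $x\in K_n$, $s\in\cs$
and large $k$,
$$s(x)=s_k(x)=\widehat{s_k}(x)\le\widehat s(x)=P_0s(x)\le s(x).$$

Since $c(G_n)\to0$, we have $\sigma_{G_n}\nearrow\infty$ a.s. Moreover
$e^{-\beta t}q(X_t)$ is a nonnegative right continuous supermartingale which
does not vanish before $\zeta$. Such a process is a.s.\ bounded away from $0$
on $[0,t]$ for every $t<\zeta$ \cite[VI.17]{DeMe82}. Hence,
$\PP^\lambda$-a.s.,
\begin{equation}\label{path}
\mbox{for every $t<\zeta$ there is $n$ with $X_r\in K_n$ for all $r\le t$.}
\end{equation}

$a)$ Let $\tau_n$ be the hitting time of the open set $E_1\setminus K_n$. The
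function $x\mapsto\EE^x\int_{\tau_n}^\infty e^{-\beta t}f_o(X_t)\,dt$ is Borel,
$\beta$-excessive and equal to $p_o$ on that set. So it dominates
$R_\beta^{E_1\setminus K_n}p_o$. It tends to $0$ a.e.\ by dominated
convergence, because $p_o<\infty$ a.e.\ and $\lim_n\tau_n\ge\zeta$ by
\eqref{path}.

$b)$ The minimum of two $\beta$-excessive functions of a right process is
$\beta$-excessive, so $h_k=\widehat{h_k}$ on $D$. Thus, on $K_n$, the function
$h\wedge(k/n)=h_k\wedge(k/n)$ is continuous for every $k$, and therefore so
is $h$.

If $h<\infty$ a.e., the supermartingale $e^{-\beta t}h(X_t)$ has a.s.\ bounded
paths, so the compact sets $K_n\cap[h\le n]$ still satisfy \eqref{path}.
Property \eqref{path} also survives the termwise intersection of two
sequences. Apply this to $h=U^1_\beta f^+$ and $h=U^1_\beta f^-$ with
$f\in L^p$, and recall that $V_\al(L^p)=V_\beta(L^p)$.

$c)$ By \eqref{path} and Theorem 1.2 $c)$, the left limits before $\zeta$ lie
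in $D$. Let $T_n\nearrow T$ and put $Y=\lim_nX_{T_n}$ on $[T<\infty]$. On the
event $[T<\infty,\ Y\in D]$ we have $X_T=Y$ a.s. By \eqref{path} this event
a.s.\ contains $[T<\zeta]$, so outside it $X_T=\Delta$. This proves both the
convergence on $[T<\zeta]$ and the measurability of $X_T$.
\end{proof}

\section*{Appendix}

\noindent{\bf Proof of Lemma 3.3.}
We adapt the classical construction of quasi continuous versions, cf.\
\cite[Sections 2.1 and 4.2]{FuOsTa94}.

If $v=0$ a.e., then $U_\beta|v|=0$ a.e.\ by \eqref{int}, so $v^*=0$ a.s. Thus
$v^*$ and $\|v\|$ depend only on the class of $v$. If $G$ is open and
$v|_{K\setminus G}$ is continuous, then $[|v|>\delta]\cup G$ is open and its
indicator is at most $|v|/\delta+1_G$. Consequently
\begin{equation}
c([|v|>\delta])\le\|v\|/\delta\qquad\mbox{for $c$-continuous $v$ and $\delta>0$.}
\tag{A.1}
\end{equation}
This proves $a)$. For the other parts we use two facts.

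$1)$ {\it If $c$-continuous functions $v_n$ converge pointwise to a bounded $v$
and $\|v-v_n\|\to0$, then $v$ is $c$-continuous.} Pass to a subsequence with
$\|v_{n+1}-v_n\|\le4^{-n}$. By (A.1),
$c([|v_{n+1}-v_n|>2^{-n}])\le2^{-n}$. So outside an open set of arbitrarily
small capacity the $v_n$ are continuous and converge uniformly.

$2)$ {\it Let $W$ be the set of all $w\in L^\infty_+$ with
$\al V_{\beta+\al}w\le w$ for all $\al$. If $w_n\in W$ and $w_n\searrow0$ a.e.,
then $\|w_n\|\to0$.} It suffices to show that
$$\PP^\lambda(w^*>\delta)\le\lambda(w)/\delta\qquad(w\in W),$$
for then the uniformly bounded variables $w_n^*$ tend to $0$ in probability.
If $w=U_\beta g$ with $g\ge0$ bounded, this is the maximal inequality for the
right continuous supermartingale $e^{-\beta t}U_\beta g(X_t)$. The inequality
passes to increasing limits, and by \eqref{conv} any $w\in W$ is the increasing
limit of $nV_{\beta+n}w=V_\beta\big(n(w-nV_{\beta+n}w)\big)$.

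$b)$ The bounded Borel functions $v$ for which $U_\beta v$ is $c$-continuous
form a vector space containing $C(K)$. It is closed under bounded increasing
limits $v_n\nearrow v$, by $2)$ with $w_n=U_\beta(v-v_n)$ and by $1)$. The
monotone class theorem applies.

$c)$ The functions $v_n=nU_{\beta+n}v=U_\beta(n(v-v_n))$ are $c$-continuous by
$b)$. They increase pointwise to $\widehat v$, which equals $v$ a.e.\ by
\eqref{conv}. The potentials $w_n=R_\beta(v-v_n)\le v$ belong to $W$ and
decrease to $0$, by regularity. By $2)$ we get
$\|\widehat v-v_n\|\le\|w_n\|\to0$, and $1)$ completes the proof.
\hfill$\Box$

\bigskip
We close with a comment on whether $E$ has to be enlarged, which the arXiv
version of \cite{BeBoRo06} leaves undecided. Topologies on the given space are
also considered in \cite{BeBoRo08} and \cite{LiRo23}, and we claim no priority
for the following observation.

\medskip
\noindent{\bf Proposition A1.} {\it
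$a)$ If $E$ is uncountable, one can take $E_1=E$ in Theorems 2.1 and 3.1.

$b)$ On $E=\{0,1,2,\dots\}$ there is a symmetric Dirichlet form which is
quasi-regular for no topology on $E$.}

\begin{proof}
$a)$ All uncountable Lusin measurable spaces are isomorphic
\cite[(15.6)]{Ke95}. In particular $E\cong[0,1]^2$ is a union of uncountably
many disjoint uncountable measurable sets, and one of them, say $Z$, is null.
Choose an isomorphism of $Z$ onto $Z\cup(E_1\setminus E)$ and extend it by the
identity on $E\setminus Z$. We get an isomorphism $E\to E_1$ which is the
identity a.e. Use it to carry the topology and the process back to $E$.

$b)$ Let $\mu(\{n\})=2^{-n}$ and $\ce(u,u)=\sum_n2^n(u(n+1)-u(n))^2$, defined
for all $u$ for which the sum is finite. By the Cauchy--Schwarz inequality,
$\sup u^2\le3(\ce(u,u)+\|u\|_2^2)$. So this is a Dirichlet form, and
convergence in $D(\ce)$ implies uniform convergence. As $1\in D(\ce)$, every
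$\ce$-nest has $F_n=E$ for large $n$. If the form were quasi-regular, $E$ would
be compact by $i)$, and all elements of $D(\ce)$ would be continuous by $ii)$.
These include the functions $1_{\{n\}}$, so $E$ would be infinite, discrete and
compact, which is impossible.
\end{proof}

\end{document}
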